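# Sharp inducibility thresholds for sparse random Cayley graphs with deleted vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a random Cayley graph of an abelian group of order $N$ with edge probability $p$, and let $H$ be obtained from $X$ by deleting $d$ vertices. Fox, Sauermann and Wei proved that the graphs with the most induced copies of $H$ are balanced iterated blow-ups of $X$, provided that $\min(p,1-p)\ge 10^6(\ln N)^{6/5}N^{-1/5}$ and $d\le\frac14\ln N$. We prove the same conclusion when $\min(p,1-p)\ge C\ln N/N$ and $d4^d\le N$. The first condition is best possible up to the constant $C$, and the second up to a factor $1+o(1)$. For the limiting density of $H$, the sharp condition is $de^d\le N$.

## 1. Introduction

An *embedding* of a $k$-vertex graph $H$ in a graph $\Gamma$ is an injection preserving adjacency and non-adjacency. Let $\mathrm{emb}(H,\Gamma)$ be the number of embeddings, and let $\mathrm{emb}(H,n)$ be its maximum over $n$-vertex graphs. A graph attaining the maximum is *extremal*. Put
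$$\mathrm{emb}(H)=\lim_{n\to\infty}\mathrm{emb}(H,n)/n^k .$$
The inducibility of $H$, introduced by Pippenger and Golumbic [PG], equals $k!\,\mathrm{emb}(H)/\mathrm{aut}(H)$.

A *blow-up* of $X$ has non-empty parts $W_v$, $v\in V(X)$. Two parts are completely joined if their indices are adjacent, and have no edges between them otherwise. The graphs inside the parts are arbitrary. The blow-up is *balanced* if the part sizes differ by at most one. A *balanced iterated blow-up* of $X$ is either a graph with fewer than $|V(X)|$ vertices, or a balanced blow-up whose parts induce balanced iterated blow-ups. We call $X$ a *fractalizer* if all its extremal graphs are balanced iterated blow-ups of $X$.

Let $G$ be an abelian group of order $N$. Form $\Lambda$ by including each *class* $[a]=\{a,-a\}$, $a\ne0$, independently with probability $p$. The random Cayley graph $X$ joins $x$ and $y$ when $x-y\in\Lambda$. The maps $x\mapsto\pm x+g$ form a group $A\le\mathrm{Aut}(X)$. Its order is $N$ if $G\cong\mathbb Z_2^m$, and $2N$ otherwise. "With high probability" (whp) means with probability $1-o(1)$ as $N\to\infty$, uniformly in $G$ and $p$.

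### Previous results

Fox, Huang and Lee [FHL] proved that almost all graphs are fractalizers. Yuster [Y] independently obtained this description for $n\le 2^{\sqrt k}$.

Fox, Sauermann and Wei [FSW] treated random Cayley graphs with
$$\min(p,1-p)\ge 10^6(\ln N)^{6/5}N^{-1/5}.$$
They proved that whp, for every $D\subseteq G$ with $|D|\le\frac14\ln N$, all extremal graphs for $H=X-D$ are balanced iterated blow-ups of $X$, and $\mathrm{emb}(H)=|A|/(N^k-N)$. They noted that this fails for $|D|=\lceil\ln N\rceil+1$.

Kiem and Wei [KW] recently refined that method to obtain explicit dense fractalizers, including large Paley graphs of prime order. Their theorems concern graphs with no deleted vertices. To my knowledge, the ranges of $p$ and $|D|$ in [FSW] have not been improved.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, if $\min(p,1-p)\ge C\ln N/N$, then whp the random Cayley graph $X$ has the following properties for every $D\subseteq G$. Write $d=|D|$, $k=N-d$ and $H=X-D$.

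(a) If $d4^d\le N$, then for every $n$, every $n$-vertex extremal graph for $H$ is a balanced iterated blow-up of $X$.

(b) If $de^d\le N$, then for every $n\ge N^4$, every $n$-vertex extremal graph for $H$ is a balanced blow-up of $X$ whose parts induce extremal graphs. Moreover,
$$\mathrm{emb}(H)=\frac{|A|}{N^k-N}.$$

Thus the required degree drops from $N^{4/5+o(1)}$ to $O(\ln N)$. Part (a) allows $(1-o(1))\log_4N\approx0.72\ln N$ deleted vertices, and part (b) allows $(1-o(1))\ln N$. All three conditions are sharp.

**Theorem 2.** Fix $\beta>0$. In the setting of Theorem 1, whp statements (a) and (b) below hold for every $D$ with $d\le1.1\ln N$.

(a) Suppose that $4^d\ge3N$, or that $D$ is a subgroup and $d4^d\ge(1+\beta)N$. Then no extremal graph on $2k$ vertices is a balanced blow-up of $X$.

(b) Suppose that $e^d\ge3N$, or that $D$ is a subgroup and $de^d\ge(1+\beta)N$. Then $\mathrm{emb}(H)>|A|/(N^k-N)$, and no sufficiently large extremal graph is a balanced blow-up of $X$.

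(c) If instead $G=\mathbb Z_2^m$ and $p=(\log_2N)/(2N)$, then whp both parts of Theorem 1 fail for $D=\emptyset$.

The proof also applies to sparse binomial random graphs.

**Theorem 3.** There is an absolute constant $C$ such that $\mathbb G(N,p)$ is whp a fractalizer whenever $\min(p,1-p)\ge C\ln N/N$.

### Method and credits

The main new tool is Lemma 6. It says that in any extremal graph, the image of a random embedding satisfies Chernoff-type bounds. We combine this with a random-order entropy estimate, in the style of Radhakrishnan [R], to label most vertices of the extremal graph. We then correct the labels as in the decoding of expander codes [SS]. A second new ingredient is a rigidity theorem for sparse random Cayley graphs, which uses linearity testing [BLR].

The cloning inequalities (4) come from [PG], and counting through disjoint candidate sets is used in [PG, FHL, FSW]. The two final comparisons in Section 5 and the sampling argument in Section 6.2 adapt arguments of [FSW].

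## 2. A deterministic criterion

We write $X(v)$, $H(v)$ and $\Gamma(x)$ for neighbourhoods. A permutation of $V(X)$ *breaks* an edge if it maps it to a non-edge. Throughout, $\varepsilon=10^{-4}$ and $\Delta=pN$.

Let $X$ be any $N$-vertex graph, let $A\le\mathrm{Aut}(X)$, and let $0<p\le\frac12$. Call $(X,A)$ *$(p,\delta)$-good* if the following hold.

* **(G1)** All degrees are at most $\frac32\Delta$, and $|X(u)\setminus X(v)|\ge\Delta/100$ for all $u\ne v$.
* **(G2)** $\|\mathrm{Adj}(X)-pJ\|\le\varepsilon\Delta/2$ in operator norm, where $J$ is the all-ones matrix.
* **(G3)** Every permutation breaking at most $\delta\Delta N$ edges agrees with some element of $A$ on all but at most $\varepsilon N/2$ vertices.

**Theorem 4.** For every $\delta>0$ there is $C$ with the following property. Let $(X,A)$ be $(p,\delta)$-good with $N\ge C$ and $\Delta\ge C\ln N$, and let $D\subseteq V(X)$. If $A$ is transitive or $D=\emptyset$, then statements (a) and (b) of Theorem 1 hold.

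Sections 2–5 prove Theorem 4. We assume throughout them that $d\le1.1\ln N$, which covers both cases. Put
$$\xi=\min(\delta,\varepsilon)/100,\qquad L=100\ln N .$$
We take $C$ sufficiently large in terms of $\xi$. In particular, $d+L\le\xi\Delta$.

By (G1), for all $\phi\in A$ and distinct $u,u'\in V(X)$,
$$|\{z\in V(H):\phi z\in X(u)\setminus X(u')\}|\ge99\varepsilon\Delta. \tag{1}$$
By (G2), for every $B\subseteq V(X)$,
$$\sum_v\bigl(|X(v)\cap B|-p|B|\bigr)^2\le\varepsilon^2\Delta^2|B|/4. \tag{2}$$
Let $B^+$ be the set of vertices with at least $2\varepsilon\Delta$ neighbours in $B$. Then (2) gives
$$|B|\le\varepsilon N\quad\Longrightarrow\quad |B^+|\le|B|/4. \tag{3}$$

A *module* is a vertex set to which each outside vertex is joined completely or not at all. A graph is *prime* if its only module with at least two vertices is the whole vertex set.

**Lemma 5.** The graph $H$ is prime, and restriction to $V(H)$ is a bijection from $A$ to the set of embeddings $H\to X$. Consequently, if $\Gamma$ is a blow-up of $X$ with parts $W_v$, then
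$$\mathrm{emb}(H,\Gamma)=\sum_{\phi\in A}\prod_{v\in V(H)}|W_{\phi v}|+\sum_{v\in V(X)}\mathrm{emb}(H,\Gamma[W_v]).$$

*Proof.* Suppose that $U$ is a module of $H$ with $2\le|U|<k$. For distinct $u,v\in U$ we have $H(u)\setminus H(v)\subseteq U$. So $U\subseteq U^+$ by (1), and $|U|>\varepsilon N$ by (3).

Every vertex of $U'=V(H)\setminus U$ has $0$ or $|U|$ neighbours in $U$. Hence (2) gives $|U'|\le\varepsilon^2N^2/(4|U|)\le\varepsilon N$. Thus $|U|>\frac34N\ge\frac32\Delta$, so no edges join $U'$ to $U$. Now (1) gives $U'\subseteq(U')^+$, contradicting (3).

Let $f:H\to X$ be an embedding. Any permutation extending $f$ breaks at most $\frac32d\Delta\le\delta\Delta N$ edges. So there is $\phi\in A$ for which $B=\{v\in V(H):fv\ne\phi v\}$ has size at most $\varepsilon N$. If $v\in B$, then every $z\in V(H)$ with $\phi z\in X(\phi v)\setminus X(fv)$ is a neighbour of $v$ lying in $B$. Therefore $B\subseteq B^+$ by (1), and $B=\emptyset$ by (3).

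If $\phi\in A$ fixes $V(H)$ pointwise, then $X(u)\setminus X(\phi u)\subseteq D$ for every $u$. By (1), $\phi$ is the identity. So restriction is injective.

Finally, under an embedding into a blow-up, the preimage of each part is a module. The embedding therefore lies in one part or meets each part at most once. This gives the formula. ∎

Write $M_m=\mathrm{emb}(H,m)$. We have
$$M_{m+1}\ge(1+k/m)M_m,\qquad M_{m-j}\ge(1-jk/m)M_m\quad(0\le j\le m). \tag{4}$$
For the first inequality, clone a vertex lying in the most embeddings. For the second, delete $j$ random vertices.

Let $E_k(n)$ be the largest product of $k$ non-negative integers with sum at most $n$. Let $\Phi$ be the piecewise linear function interpolating $\ln$ at the positive integers. For $n\ge k$, a balanced blow-up of $H$ shows that
$$M_n\ge E_k(n)=\exp\bigl(k\Phi(n/k)\bigr). \tag{5}$$

## 3. Embeddings in an extremal graph are good samples

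Fix $n\ge N$ and an extremal $n$-vertex graph $\Gamma$. Put $M=M_n$ and $s=n/k$. The *weight* of $U\subseteq V(\Gamma)$ is $w(U)=|U|/s$. Let $\mathcal E_R$ be the set of embeddings $H\to\Gamma$ whose image contains $R$.

**Lemma 6.** Let $R,U\subseteq V(\Gamma)$ with $r=|R|\le4$, and put $Z(\theta)=|U\cap\operatorname{im}\theta|$. Then
$$\sum_{\theta\in\mathcal E_R}2^{Z(\theta)}\le N^{3r}e^{2w(U)}\frac M{n^r},\qquad
\sum_{\theta\in\mathcal E_R}2^{-Z(\theta)}\le N^{3r}e^{-w(U)/6}\frac M{n^r}.$$

*Proof.* Replace each vertex of $R$ by $t=\lceil s\rceil$ clones. The new graph $\Gamma'$ has $n'=n+r(t-1)\le2n$ vertices. Each $\theta\in\mathcal E_R$ has $t^r$ lifts to $\Gamma'$, and different embeddings have different lifts.

For $m\ge n$, (4) gives $M_{m+1}/M_m\le1+k/(m+1-k)$. This ratio is at most $e^{2/s}$ if $s\ge2$. It is always at most $2N$, and $t\le2$ if $s<2$. In both cases $M_{n'}\le(2N)^rM$, so
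$$M_{n'}/t^r\le(2N^2)^rM/n^r. \tag{6}$$

If $s<2$, the first assertion follows from (6), since $|\mathcal E_R|\le M_{n'}/t^r$ and $2^{Z}\le2^{|U|}\le e^{2w(U)}$. If $s\ge2$, double every vertex of $U\setminus R$ in $\Gamma'$. Counting lifts gives
$$t^r\sum_{\theta\in\mathcal E_R}2^{Z(\theta)-r}\le M_{n'}e^{2|U|/s},$$
and (6) again proves the assertion.

For the second assertion, delete each vertex of $U\setminus R$ from $\Gamma'$ independently with probability $\frac12$. If $j$ vertices are deleted, at most $M_{n'}(1+k/n')^{-j}$ embeddings remain, by (4). Taking expectations and using $n'+k\le3n$, we obtain
$$t^r\sum_{\theta\in\mathcal E_R}2^{-Z(\theta)}\le M_{n'}\Bigl(1-\frac{k}{2(n'+k)}\Bigr)^{|U\setminus R|}\le M_{n'}e^{r/6}e^{-w(U)/6}.$$
Now apply (6). ∎

Say that $\theta$ *samples* $U$ if
$$w(U)/5-L\le|U\cap\operatorname{im}\theta|\le3w(U)+L .$$
A *test* assigns a set $U(x,y)\subseteq V(\Gamma)$ to each ordered pair of vertices of $\Gamma$, possibly equal. It may ignore one or both arguments. An embedding $\theta$ *passes* the test if it samples $U(x,y)$ for all $x,y\in\operatorname{im}\theta$.

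**Corollary 7.** For each test and each $R$ with $|R|\le2$, at most $N^{-50}M/n^{|R|}$ embeddings in $\mathcal E_R$ fail the test.

*Proof.* Fix $x,y$ and let $R'=R\cup\{x,y\}$. We have $3\ln2>2$ and $(\ln2)/5<1/6$. So Lemma 6 and Markov's inequality show that at most $2^{1-L}N^{12}M/n^{|R'|}$ members of $\mathcal E_{R'}$ fail to sample $U(x,y)$. Sum over $(x,y)$, using $\sum_{x,y}n^{-|R'|}\le10n^{-|R|}$ and $2^{-L}\le N^{-69}$. ∎

## 4. Labelling the extremal graph

Write $S(x,y)=\Gamma(x)\triangle\Gamma(y)$. We first show that almost every vertex of $\Gamma$ is nearly a twin of a vertex in one fixed copy of $H$.

**Lemma 8.** There are an embedding $\theta_0$ and disjoint sets $V_v\subseteq V(\Gamma)$, $v\in V(H)$, whose union $V^*$ satisfies $w(V(\Gamma)\setminus V^*)\le2\xi k$, and such that for every $y\in V_v$,
$$|S(y,\theta_0v)\cap\operatorname{im}\theta_0|\le\xi\Delta,\qquad w(S(y,\theta_0v))\le10\xi\Delta .$$

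*Proof.* Let $\theta$ be a uniformly random embedding, and put
$$T_v=\{y:|S(y,\theta v)\cap\operatorname{im}\theta|\le\xi\Delta\}.$$
The set $T_v$ contains $\theta v$. These sets are disjoint by (1).

Give the vertices of $H$ independent uniform times $t_v\in[0,1]$, independent of $\theta$. Let $Y_v$ be the set of $y\in V(\Gamma)$ such that, for every $u$ with $t_u<t_v$, we have $y\sim\theta u$ if and only if $v\sim u$.

For fixed times, choose the images of the vertices in time order, each uniformly from its candidate set, stopping if that set is empty. This produces a given embedding with probability $\prod_v|Y_v|^{-1}$. These probabilities sum to at most 1, so Jensen's inequality gives
$$\ln M\le\sum_v\mathbb E\ln|Y_v|. \tag{7}$$

Let $a+bt$ be the affine function agreeing with $\Phi(t)$ on $[\lfloor s\rfloor,\lfloor s\rfloor+1]$. Then $m\le e^{a+bm}$ for all positive integers $m$. Also $b\ge1/(2s)$ and $e^a\ge\lfloor s\rfloor/e\ge s/6$. Hence
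$$\ln|Y_v|\le a+b|T_v|+\ln\bigl(1+6w(Y_v\setminus T_v)\bigr).$$
By (5), $\ln M\ge ak+bn$. Substituting in (7) gives
$$\mathbb E\,w\Bigl(V(\Gamma)\setminus\bigcup_vT_v\Bigr)\le2\sum_v\mathbb E\ln\bigl(1+6w(Y_v\setminus T_v)\bigr). \tag{8}$$

Fix $v$, and fix a $\theta$ that passes the test $x\mapsto\Gamma(x)$. Each $\Gamma(\theta u)$ has weight at most $5(\frac32\Delta+L)\le10\Delta$. So $\Omega=\bigcup_{u\in H(v)}\Gamma(\theta u)$ has weight at most $15\Delta^2$.

We have $Y_v\subseteq\Omega$ unless $v$ precedes all its neighbours. By (1), this exception has probability at most $200/\Delta$. If $y\notin T_v$, then $y\in Y_v$ requires at least $\xi\Delta-1\ge\xi\Delta/2$ specified vertices to come after $v$. Given any value $t_v>\Delta^{-1/2}$, this has probability at most $e^{-\xi\sqrt\Delta/2}$. Allowing also for $t_v\le\Delta^{-1/2}$ and for embeddings that fail the test, we get
$$\mathbb E\ln\bigl(1+6w(Y_v\setminus T_v)\bigr)\le\Bigl(N^{-50}+\frac{200}\Delta\Bigr)\ln(1+6N)+\frac{\ln(1+90\Delta^2)}{\sqrt\Delta}+90\Delta^2e^{-\xi\sqrt\Delta/2}.$$
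For large $C$ this is at most $\xi/2$. So the left side of (8) is at most $\xi k$.

For each fixed $y$, consider the test $x\mapsto S(y,x)$. By Corollary 7, the set of $y$ whose test $\theta$ fails has expected weight at most $N^{-50}k$. Remove these vertices from the sets $T_v$ to form the sets $V_v$. Each remaining $y\in V_v$ satisfies $w(S(y,\theta v))\le5(\xi\Delta+L)\le10\xi\Delta$. For some $\theta=\theta_0$, the uncovered weight is at most $2\xi k$. ∎

Given $\lambda:V(\Gamma)\to V(X)$, call a map $\theta:V(H)\to V(\Gamma)$ *regular* if $\lambda\circ\theta=\phi|_{V(H)}$ for some $\phi\in A$.

**Proposition 9.** There is a labelling $\lambda$ such that, for every $R$ with $|R|\le2$, at most $N^{-40}M/n^{|R|}$ embeddings in $\mathcal E_R$ are not regular.

*Proof.* For $y\in V_v$ put $\lambda_0(y)=v$ and $y^*=\theta_0v$. Extend $\lambda_0$ arbitrarily outside $V^*$. Given $\lambda_i$, define
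$$U_{i,u}(x)=\{y\in\Gamma(x):\lambda_i(y)\notin X(u)\}\qquad(u\in V(X)),$$
and let $\lambda_{i+1}(x)$ be a label $u$ minimizing $w(U_{i,u}(x))$. Put $I=\lceil\ln N\rceil$ and $\lambda=\lambda_I$.

Consider the following tests:

* $S(x,y)$;
* the fixed set $V(\Gamma)\setminus V^*$;
* $S(x,x^*)$, taken to be empty for $x\notin V^*$;
* $U_{i,u}(x)$, for each $0\le i<I$ and $u\in V(X)$.

There are at most $N^2$ tests. By Corollary 7, it suffices to show that an embedding $\theta$ passing all of them is regular.

*Step 1: $\lambda_0\circ\theta$ is close to an element of $A$.* Suppose that distinct $x,y\in V^*\cap\operatorname{im}\theta$ have $x^*=y^*$. Then $w(S(x,y))\le20\xi\Delta$, so $|S(x,y)\cap\operatorname{im}\theta|\le61\xi\Delta$. This contradicts (1). Hence $\lambda_0\circ\theta$ is injective on $\theta^{-1}(V^*)$. Extend this injection to a permutation $f$ of $V(X)$.

At most $d+6\xi k+L\le7\xi N$ vertices of $X$ lie outside $\theta^{-1}(V^*)$. They meet at most $11\xi\Delta N$ edges. Any other edge broken by $f$ corresponds to vertices $x,y\in V^*\cap\operatorname{im}\theta$ with $x\sim y$ and $x^*\not\sim y^*$. Then either $y\in S(x,x^*)$ or $x^*\in S(y,y^*)$.

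For each $x$, the first alternative holds for at most $31\xi\Delta$ vertices $y$, by the third test. For each $y$, the second holds for at most $\xi\Delta$ vertices $x$, by Lemma 8 and the injectivity just proved. So $f$ breaks at most $43\xi\Delta N\le\delta\Delta N$ edges.

Take $\phi\in A$ as in (G3), and put
$$B_i=\{v\in V(H):\lambda_i(\theta v)\ne\phi v\}.$$
Then $|B_0|\le\varepsilon N/2+7\xi N\le\varepsilon N$.

*Step 2: $B_{i+1}\subseteq B_i^+$.* Let $v\in V(H)\setminus B_i^+$ and $x=\theta v$. The set $U_{i,\phi v}(x)\cap\operatorname{im}\theta$ is contained in $\theta(H(v)\cap B_i)$. Therefore
$$w(U_{i,\phi v}(x))\le5(2\varepsilon\Delta+L)\le15\varepsilon\Delta .$$
Now let $u\ne\phi v$. By (1), at least $97\varepsilon\Delta$ vertices $z\in H(v)\setminus B_i$ satisfy $\phi z\notin X(u)$. Their images lie in $U_{i,u}(x)$, so
$$w(U_{i,u}(x))\ge(97\varepsilon\Delta-L)/3\ge32\varepsilon\Delta .$$
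Thus $\lambda_{i+1}(x)=\phi v$, as claimed.

By (3), $|B_I|\le4^{-I}\varepsilon N<1$. So $\theta$ is regular. ∎

## 5. The exact structure

Assume that $d4^d\le N$ (case (a)), or that $de^d\le N$ and $n\ge N^4$ (case (b)). Put
$$W_v=\lambda^{-1}(v),\qquad n_v=|W_v|,\qquad P_\phi=\prod_{v\in V(H)}n_{\phi v},\qquad F=\sum_{\phi\in A}P_\phi .$$
Obtain $\Gamma^*$ from $\Gamma$ by making all adjacencies between different parts agree with $X$. There are exactly $F$ regular maps, and each is an embedding into $\Gamma^*$. Together with Proposition 9, this gives
$$(1-N^{-40})M\le F\le M. \tag{9}$$
It also shows that at most $N^{-40}M$ regular maps fail to be embeddings into $\Gamma$.

Since $A$ is transitive or $D=\emptyset$, each vertex lies in $\phi D$ for exactly $d|A|/N$ elements $\phi\in A$. Put
$$Q=E_N(n)^{k/N}=\exp(k\Phi(n/N)).$$
Applying the AM–GM inequality to the first sum in Lemma 5, for a balanced blow-up of $X$, gives $M\ge|A|Q$. Hence
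$$F\ge(1-N^{-40})|A|Q. \tag{10}$$
Define
$$\alpha_v=\frac1F\sum_{\phi:\,v\in\phi D}P_\phi,\qquad\alpha=\max_v\alpha_v .$$
Note that $n_v=0$ implies $\alpha_v=1$. The two thresholds arise in the next lemma.

**Lemma 10.** We have $\alpha\le N^{-1/4}$. In particular, all parts are non-empty.

*Proof.* We may assume $d\ge1$. Then
$$k\ln(N/k)\le d-\frac{d^2}{3k}\le d-\frac1{3N}. \tag{11}$$

*Case (a).* On $(m,m+1)$ we have $\Phi'(t)=\ln(1+1/m)$. Thus $t\Phi'(t)\le\ln4$ and $(t-1)\Phi'(t)\le1$. Integrate $\Phi'$ from $n/N$ to $n/k$ using the first bound, and from $n/N$ to $(n-d)/k$ using the second. With (11), this gives
$$E_k(n)\le4^{d-1/(3N)}Q,\qquad E_k(n-d)\le(N/k)^kQ\le e^dQ .$$
The second estimate is trivial when $n=N$.

If some $n_v=0$, then
$$F\le\frac{d|A|}N E_k(n)\le4^{-1/(3N)}|A|Q,$$
contradicting (10). So all parts are non-empty, and therefore $P_\phi\le E_k(n-d)\le e^dQ$ for every $\phi$. By (10), $\alpha\le2de^d/N$. Since $e^d\le N^{1/\ln4}\le N^{0.73}$, the claim follows.

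*Case (b).* Cloning a vertex shows that it lies in at most $M_{n+1}-M\le kM/(n-k)$ embeddings. Exactly $(1-\alpha_v)F$ regular maps meet $W_v$, so at least $(1-\alpha-2N^{-40})M$ embeddings do. Since $n\ge N^4$, it follows that $n_v/s\ge1-\alpha-N^{-2}$ for every $v$. By AM–GM,
$$P_\phi\le s^k\exp\Bigl(-\sum_{v\in\phi D}n_v/s\Bigr)\le s^k\exp(-d+d\alpha+dN^{-2}).$$
On the other hand, (11) gives
$$Q\ge\lfloor n/N\rfloor^k\ge(1-N^{-2})\,s^ke^{-d+1/(3N)} .$$
With (10), these imply $P_\phi/F<e^{d\alpha}/|A|$. Hence $\alpha<(d/N)e^{d\alpha}$.

The function $t-(d/N)e^{dt}$ is concave. It is non-negative at $t=N^{-1/4}$, and also at $t=1$ because $de^d\le N$. It is negative at $t=\alpha\le1$, so $\alpha<N^{-1/4}$. ∎

**The graph $\Gamma$ is a blow-up.** Suppose that $\Gamma$ and $\Gamma^*$ differ on $t$ pairs. An embedding into $\Gamma$ containing such a pair is not regular. By Proposition 9, passing to $\Gamma^*$ destroys at most $tN^{-40}M/n^2$ embeddings.

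Each such pair lies in the images of at least $(1-2\alpha)F/n^2\ge M/(2n^2)$ regular maps. These maps are embeddings into $\Gamma^*$ but not into $\Gamma$. Each image contains fewer than $N^2$ pairs, so at least $tM/(2N^2n^2)$ embeddings are created. Extremality forces $t=0$.

By Lemma 5, each part induces an extremal graph and $M=F+\sum_vM_{n_v}$. Moreover, the part sizes maximize this expression among positive integers with sum $n$.

**The blow-up is balanced.** Let $n_a$ and $n_b$ be the largest and smallest part sizes, and suppose that $j=n_a-n_b\ge2$. Replace them by $n_a-1$ and $n_b+1$, and let $F'$ be the new value of $F$. Expanding the products gives
$$\frac{F'-F}F\ge\frac{1-\alpha_b}{n_b}-\frac{1-\alpha_a}{n_a}-\frac1{n_an_b}=\frac{j-1-(\alpha_bn_a-\alpha_an_b)}{n_an_b}.$$
Any two of the products $P_\phi$ have ratio at least $(n_b/n_a)^d$. The sums defining $\alpha_a$ and $\alpha_b$ have equally many terms, so $\alpha_a\ge(n_b/n_a)^d\alpha_b$. Thus
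$$\alpha_bn_a-\alpha_an_b\le\alpha n_a\bigl(1-(n_b/n_a)^{d+1}\bigr)\le\alpha(d+1)j\le j/4 .$$
Since $j-1\ge j/2$, we obtain
$$F'-F\ge\frac{jM}{8n^2}. \tag{12}$$

By (4), the loss inside the two parts is
$$(M_{n_a}-M_{n_a-1})-(M_{n_b+1}-M_{n_b})\le\frac k{n_a}(M_{n_a}-M_{n_b})\le\frac{jk^2M_{n_a}}{n_a^2}.$$
By Corollary 7 and Proposition 9, some regular embedding samples $W_a$. It meets $W_a$ at most once, so $w(W_a)\le5(L+1)$ and $n_a\le n/2$.

For $m\ge k$ we have $1+k/m\ge(1+1/m)^{k/2}$. So (4) gives $M_{n_a}\le(n_a/n)^{k/2}M$, which also holds trivially if $n_a<k$. The loss is therefore at most $jk^22^{2-k/2}M/n^2$. This is smaller than the gain (12), a contradiction.

**Completion of the proof of Theorem 4.** We have shown that $\Gamma$ is a balanced blow-up with extremal parts. In case (a) this holds for every $n\ge N$, and induction on $n$ proves the assertion. In case (b), take $n$ divisible by $N$. Then
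$$M_n=|A|(n/N)^k+NM_{n/N}.$$
Dividing by $n^k$ and letting $n\to\infty$ gives $\mathrm{emb}(H)=|A|/(N^k-N)$. ∎

## 6. Random graphs are good

Complementing all graphs preserves embeddings and blow-ups, and replaces $p$ by $1-p$. So we assume $p\le\frac12$. Theorem 1 follows from Theorem 4 and the next proposition.

**Proposition 11.** There are absolute constants $\delta,C>0$ such that, for $C\ln N/N\le p\le\frac12$, the random Cayley graph with $A=\{x\mapsto\pm x+g\}$ is whp $(p,\delta)$-good.

Fix the following absolute constants, and then take $C$ sufficiently large:
$$\mu=(\varepsilon/2)^2,\qquad\delta=\mu^2/200,\qquad\gamma=\mu/1000,\qquad m=\lceil32/\gamma\rceil,$$
$$e_m=m2^{m-1},\qquad\tau=\gamma/(4e_m),\qquad K=\lceil18/(\gamma\tau^3)\rceil .$$

### 6.1 Conditions (G1) and (G2), and moved pairs

We bound the spectrum as in [AR]. The eigenvalues of $X$ are $\sum_{a\in\Lambda}\chi(a)$, where $\chi$ ranges over the characters of $G$. Each is a sum of independent real variables bounded by 2, with total variance at most $4\Delta$. Its mean is $\Delta-p$ for the trivial character and $-p$ otherwise. Bernstein's inequality and a union bound give, whp,
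$$\|\mathrm{Adj}(X)-pJ\|\le\tau\Delta/2. \tag{13}$$
This implies (G2) and $\Delta/2\le|\Lambda|\le3\Delta/2$.

Call a family of pairs $(a,b)$ of non-zero elements *independent* if all the classes $[a],[b]$ occurring in it are distinct. We use the following observation.

> **(∗)** Suppose that a family of pairs of non-zero elements has distinct first coordinates, has distinct second coordinates, and satisfies $[a]\ne[b]$ for every pair. Then it splits into seven independent families.

Indeed, each class occurs in at most four pairs, so each pair conflicts with at most six others.

For $g=u-v\ne0$, the quantity $|X(u)\setminus X(v)|$ counts the $a\in\Lambda$ with $a+g\notin\Lambda$. The solutions of $2a=-g$, if any, form a coset of a proper subgroup. So for at least $N/2-2$ values of $a$, the classes $[a]$ and $[a+g]$ are non-zero and distinct. By (∗), at least $N/15$ of the pairs $(a,a+g)$ form an independent family. Each contributes with probability $p(1-p)\ge p/2$. Chernoff's inequality and a union bound over $g$ prove (G1).

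It remains to prove (G3). Call a permutation $f$ of $G$ *far* if it differs from every element of $A$ at more than $\varepsilon N/2$ points. Call an ordered pair $(x,y)$ *moved* if $f(x)-f(y)\ne\pm(x-y)$. Equivalently, both functions $h_\pm(z)=f(z)\pm z$ take different values at $x$ and $y$.

**Lemma 12.** A far permutation has at least $\mu N^2$ moved pairs.

*Proof.* Otherwise some $x_0$ has fewer than $\mu N$ moved partners. The level sets $S_\pm$ of $h_\pm$ through $x_0$ then cover more than $(1-\mu)N$ points. Each has fewer than $(1-\varepsilon/2)N$ points, because $f$ is far. So $S_+\setminus S_-$ and $S_-\setminus S_+$ both have more than $(\varepsilon/2-\mu)N$ points. Every pair between these two sets is moved. This gives at least $2(\varepsilon/2-\mu)^2N^2>\mu N^2$ moved pairs, a contradiction. ∎

### 6.2 Condition (G3) when $p\ge N^{-1/3}$

Let $q=\lfloor N^{2/5}\rfloor$ and $r=\frac\mu4\binom q2$. Given $\mathbf y,\mathbf z\in G^q$, associate with each index pair $\{i,j\}$ the two classes $[y_i-y_j]$ and $[z_i-z_j]$. Call $\{i,j\}$ *fresh* if these classes are non-zero and distinct, and neither is associated with another index pair.

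For fixed $\mathbf y,\mathbf z$, the events "$y_i\sim y_j$ and $z_i\not\sim z_j$" are independent over fresh pairs. Each has probability at least $p/2$. If there are at least $r$ fresh pairs, then at least $pr/4$ of these events occur, except with probability $e^{-pr/16}=o(N^{-2q})$. So whp this holds simultaneously for all $\mathbf y,\mathbf z$. Fix such a graph $X$.

Let $f$ be far. Choose $\mathbf y$ uniformly, and put $z_i=f(y_i)$. Two different index pairs share an associated class with probability at most $8/N$. To see this, condition on all coordinates except one that belongs to only one of the pairs, and use that $f$ is a bijection.

By Lemma 12, a given index pair is therefore fresh with probability at least $\mu-4q^2/N\ge\mu/2$. Hence with probability at least $\mu/4$ there are at least $r$ fresh pairs. If $f$ breaks $t$ edges, counting broken edges in the sample gives
$$\binom q2\frac{2t}{N^2}\ge\frac\mu4\cdot\frac{pr}4 .$$
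Thus $t\ge\mu^2\Delta N/128>\delta\Delta N$, proving (G3).

### 6.3 Condition (G3) when $p\le N^{-1/3}$

Let $2G=\{2x:x\in G\}$. Put $Z=2G$ if $|2G|\le K$, and $Z=\{0\}$ otherwise. Whp the following three properties hold.

**(P1)** *Every $Y\subseteq G$ with $|Y|\le2^m$ satisfies $|\Lambda\cap(Y-Y)|\le8\cdot2^m$.*

A failure requires $4\cdot2^m$ chosen classes among the boundedly many that meet $Y-Y$. The total failure probability is $O(N^{2^m}p^{4\cdot2^m})=o(1)$.

**(P2)** *For every $g\notin Z$, at most $9\Delta/K$ elements $c$ satisfy $c,c+g\in\Lambda$.*

The equation $2c=-g$ has no solutions if $|2G|\le K$, and at most $N/K$ solutions otherwise. So the expected count is at most $\Delta/K+p\Delta\le2\Delta/K$. As in (∗), the indicators split into seven families of mutually independent variables. Each family's sum exceeds its mean by $\Delta/K$ with probability at most $e^{-\Delta/(5K)}$. Take a union bound.

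**(P3)** *Let $r=\lceil\mu\Delta/28\rceil$. For no homomorphism $\psi:G\to G/Z$ is there an independent family of $r$ pairs $(a,b)\in\Lambda^2$ with $b+Z=\psi(a)$.*

There are at most $N^{\log_2N}$ homomorphisms. For each, the failure probability is at most
$$\binom{KN}rp^{2r}\le(28eKp/\mu)^r\le N^{-r/4}.$$
For large $C$ we have $r\ge8\log_2N$, so the union bound applies.

Fix $\Lambda$ satisfying (13) and (P1)–(P3). Below, $x,y,z$ are uniform in $G$ and $a,a'$ are uniform in $\Lambda$, all independent.

By (13), the non-trivial eigenvalues of the random walk on $X$ have absolute value at most $\tau$. Let $S\subseteq G$ have density $\rho$, and let $x'$ be obtained from $x$ by any fixed positive number of steps of the walk. Then
$$|\mathbb P(x,x'\in S)-\rho^2|\le\tau\rho(1-\rho). \tag{14}$$
Summing over the level sets of any function $h$ on $G$ gives
$$\bigl|\mathbb P(h(x)\ne h(x+a))-\mathbb P(h(x)\ne h(y))\bigr|\le\tau\,\mathbb P(h(x)\ne h(y)). \tag{15}$$

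Suppose that a far permutation $f$ breaks at most $\delta\Delta N$ edges. Write $\partial_af(x)=f(x+a)-f(x)$, and call this the *value* of the directed edge $(x,a)$. A random directed edge is broken with probability at most $4\delta\le\gamma$.

Let $P(a,b)=\mathbb P_x(\partial_af(x)=b)$. Since $f$ is a bijection, every row and column of this $G\times G$ matrix sums to 1. Call an unbroken directed edge $(x,a)$ with value $b$ *light* if $P(a,b)\le\tau$, and *heavy* otherwise.

*Step 1: the probability $\ell$ that $(x,a)$ is light is at most $\gamma$.*

Choose independent uniform $a_1,\dots,a_m\in\Lambda$, and put $x_I=x+\sum_{i\in I}a_i$ for $I\subseteq\{1,\dots,m\}$. This cube has $e_m$ formal edges $(x_I,a_i)$ with $i\notin I$. Each is uniform in $G\times\Lambda$. Consider two different formal edges $(x_I,a_i)$ and $(x_J,a_j)$.

If $i\ne j$, condition on $x_I$ and on all generators except $a_j$. This fixes the first edge and one endpoint of the second, while $a_j$ remains uniform. The second value is then an injective function of $a_j$. So the two values agree with probability at most $1/|\Lambda|\le2\tau$.

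If $i=j$, condition on $a_i=a$. Since $\Lambda=-\Lambda$, the point $x_J$ is obtained from $x_I$ by $|I\triangle J|\ge1$ steps of the walk. By (14), the probability that the first edge is light and the two values agree is at most
$$\sum_{b:\,P(a,b)\le\tau}\bigl(P(a,b)^2+\tau P(a,b)\bigr)\le2\tau .$$

The expected number of light edges whose value occurs only once in the cube is thus at least $e_m(\ell-2\tau e_m)$. Their values are distinct elements of $\Lambda\cap(Y-Y)$, where $Y$ is the image of the cube under $f$. By (P1), $\ell\le16/m+2\tau e_m\le\gamma$.

*Step 2: $\mathbb P(\partial_a\partial_{a'}f(x)\notin Z)\le9\gamma$.*

Except with probability at most $8\gamma$, the four edges $(x,a)$, $(x+a',a)$, $(x,a')$ and $(x+a,a')$ are heavy. Let their values be $b_1,b_2,c_1,c_2$, in that order. Then
$$\partial_a\partial_{a'}f(x)=b_2-b_1=c_2-c_1 .$$
Suppose that all four edges are heavy and that this difference is outside $Z$. Given $a$, there are at most $\tau^{-2}$ choices for $(b_1,b_2)$, by the row sums of $P$. There are then at most $9\Delta/K\le18|\Lambda|/K$ choices for $c_1$, by (P2). Finally there are at most $\tau^{-1}$ choices for $a'$, by the column sums. So $a'$ lies in a set, depending only on $a$, of size at most $18|\Lambda|/(K\tau^3)\le\gamma|\Lambda|$. This proves Step 2.

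*Step 3: $f$ is nearly affine modulo $Z$.*

Let $\bar f:G\to G/Z$ be the reduction of $f$. Apply (15) first to the functions $\partial_a\bar f$ and then to the functions $\partial_y\bar f$. This gives
$$\mathbb P(\partial_y\partial_z\bar f(x)\ne0)\le9\gamma/(1-\tau)^2\le36\gamma .$$

We use the Blum–Luby–Rubinfeld theorem [BLR] in the following form (see [G, Chapter 2]). If a map $g$ between finite abelian groups has $\mathbb P(g(y+z)\ne g(y)+g(z))=\rho<1/6$, then $g$ agrees with a homomorphism outside a set of density at most $2\rho$.

For some $x_0$, the map $g(y)=\bar f(x_0+y)-\bar f(x_0)$ has $\rho\le36\gamma$. We obtain a homomorphism $\psi:G\to G/Z$ with
$$\mathbb P(\partial_a\bar f(x)\ne\psi(a))\le144\gamma .$$

*Step 4: a contradiction.*

Apply (15) to $h_+$, to $h_-$ and to the pair $(h_+,h_-)$. By inclusion–exclusion and Lemma 12, the pair $(x,x+a)$ is moved with probability at least $\mu-3\tau$. So with probability at least $\mu-3\tau-145\gamma\ge\mu/2$, the element $b=\partial_af(x)$ satisfies
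$$b\in\Lambda,\qquad[b]\ne[a],\qquad b+Z=\psi(a).$$
For some fixed $x$, this holds for at least $\mu\Delta/4$ elements $a\in\Lambda$. The map $a\mapsto\partial_af(x)$ is injective. By (∗), there is an independent family of at least $\mu\Delta/28$ such pairs, contradicting (P3).

This proves Proposition 11 and Theorem 1. ∎

### 6.4 Proof of Theorem 3

Let $X=\mathbb G(N,p)$ with $p\le\frac12$, and let $A$ be trivial. Chernoff's inequality gives (G1).

For (G2), we use the matrix Bernstein inequality [T]. It states that independent centred symmetric $N\times N$ matrices $Y_i$ with $\|Y_i\|\le1$ and $\|\sum\mathbb EY_i^2\|\le v$ satisfy
$$\mathbb P\Bigl(\Bigl\|\sum Y_i\Bigr\|\ge t\Bigr)\le2N\exp\Bigl(-\frac{t^2}{2v+2t/3}\Bigr).$$
Apply it to $\mathrm{Adj}(X)-p(J-\mathrm{Id})$, with one summand for each vertex pair, $v=\Delta$ and $t=\varepsilon\Delta/4$.

For (G3), let $f$ be a permutation with more than $\varepsilon N/2$ non-fixed vertices. At least $\varepsilon N^2/5$ unordered vertex pairs $e$ satisfy $f(e)\ne e$. From the cycles of $f$ on vertex pairs, select at least $\varepsilon N^2/15$ disjoint couples $(e,f(e))$. Each independently yields a broken edge with probability at least $p/2$. So $f$ breaks at least $\varepsilon\Delta N/60$ edges, except with probability $e^{-\varepsilon\Delta N/240}=o(1/N!)$.

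Thus $(X,A)$ is whp $(p,\varepsilon/100)$-good. Apply Theorem 4 with $D=\emptyset$. ∎

## 7. Sharpness: proof of Theorem 2

For (a) and (b), we may assume that $p\le\frac12$ and that $(X,A)$ is good, so Lemma 5 applies. We may also assume $\beta\le\frac12$.

If $D$ is a subgroup, the maps $x\mapsto\pm x+g$ with $g\in D$ give $\mathrm{aut}(H)\ge d|A|/N$. Always $\mathrm{aut}(H)\ge1$ and $|A|\le2N$. So the hypotheses of (a) and (b) imply, respectively,
$$\mathrm{aut}(H)\,4^d\ge(1+\beta)|A|,\qquad\mathrm{aut}(H)\,e^d\ge(1+\beta)|A| .$$

**(a)** A balanced blow-up of $X$ on $2k$ vertices has $2d$ singleton parts, indexed by a set $S$. Its other parts have size 2. At most $2d^2|A|/N$ elements $\phi$ have $S\cap\phi D\ne\emptyset$. By Lemma 5, the number of embeddings is
$$\sum_{\phi\in A}2^{k-2d+|S\cap\phi D|}\le2^k4^{-d}|A|\Bigl(1+\frac{2d^22^d}N\Bigr)=(1+o(1))\,2^k4^{-d}|A| .$$
Doubling every vertex of $H$ gives at least $2^k\mathrm{aut}(H)$ embeddings, which is more.

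**(b)** Balanced blow-ups of $H$ give
$$\mathrm{emb}(H)\ge\mathrm{aut}(H)k^{-k}=(1-o(1))\,\mathrm{aut}(H)e^dN^{-k}>\frac{|A|}{N^k-N}.$$
By Lemma 5, as $n\to\infty$, balanced blow-ups of $X$ have limiting embedding density at most $|A|N^{-k}+N^{1-k}\mathrm{emb}(H)$. By the displayed inequality, this is less than $\mathrm{emb}(H)$.

**(c)** Whp $|\Lambda|=(\frac12+o(1))m$. Also $\Lambda$ is whp linearly independent, since the expected number of its non-empty zero-sum subsets is at most $e^{m/2}/N=o(1)$. So $X=rY$ is a disjoint union of $r\ge2$ copies of a hypercube $Y$ with $y\ge8$ vertices. In particular $\mathrm{aut}(X)\ge2N$, so $\mathrm{emb}(X)\ge2N^{1-N}$. This contradicts the formula in Theorem 1(b).

For Theorem 1(a), let $\Gamma$ be the unique balanced iterated blow-up of $X$ on $N^2$ vertices, and let $W$ be one of its parts. The cube $Y$ is prime, since it is connected and bipartite and has no twins. So an induced copy of $X$ meets $W$ in at most one vertex or in a union of components.

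Replace the graph on $W$ by an arbitrary graph $Y'$. The number of induced copies of $X$ is then a constant independent of $Y'$, plus
$$\sum_{j=1}^rc_j(Y')\,b_{r-j}. \tag{16}$$
Here $c_j(Y')$ counts induced copies of $jY$ in $Y'$. The number $b_i$ counts induced copies of $iY$ on the vertices that are outside $W$ and not adjacent to $W$, with $b_0=1$.

For $i\le r-2$, a copy of $iY$ misses one of the $r-1$ components of $\Gamma$ not containing $W$. That component contains at least $N^y$ copies of $Y$. Hence $(i+1)b_{i+1}\ge N^yb_i$, so $b_{i+1}\ge2rb_i$.

For $Y'=X$ we have $c_j=\binom rj$, so (16) is at most $2rb_{r-1}$. If $Y'$ is a balanced blow-up of $Y$, then (16) is at least $r^yb_{r-1}>2rb_{r-1}$. So $\Gamma$ is not extremal. ∎

## References

[AR] N. Alon and Y. Roichman, Random Cayley graphs and expanders, *Random Structures & Algorithms* 5 (1994), 271–284.

[BLR] M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, *J. Comput. System Sci.* 47 (1993), 549–595.

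[FHL] J. Fox, H. Huang and C. Lee, A solution to the inducibility problem for almost all graphs, manuscript; as described in [FSW] and [KW].

[FSW] J. Fox, L. Sauermann and F. Wei, On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices, *Random Structures & Algorithms* 59 (2021), 554–615; arXiv:1904.07682.

[G] O. Goldreich, *Introduction to Property Testing*, Cambridge University Press, 2017.

[KW] A. Kiem and F. Wei, Explicit fractalizers: prime-order Paley graphs and other Cayley graphs, arXiv:2609.33526 (2026).

[PG] N. Pippenger and M. C. Golumbic, The inducibility of graphs, *J. Combin. Theory Ser. B* 19 (1975), 189–203.

[R] J. Radhakrishnan, An entropy proof of Bregman's theorem, *J. Combin. Theory Ser. A* 77 (1997), 161–164.

[SS] M. Sipser and D. A. Spielman, Expander codes, *IEEE Trans. Inform. Theory* 42 (1996), 1710–1722.

[T] J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012), 389–434.

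[Y] R. Yuster, On the exact maximum induced density of almost all graphs and their inducibility, *J. Combin. Theory Ser. B* 136 (2019), 81–109; arXiv:1801.01047.
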